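\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\pt}{\partial_t}
\newcommand{\Bw}[1]{\dot B^{#1}_{p,\infty}}

\begin{document}
\title{The optimal range of well-posedness for the full low-Mach number limit system in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

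\begin{abstract}
We study the low-Mach number limit system for a viscous, heat-conducting gas in $\R^d$, $d\ge2$, with the temperature perturbation in $\dot B^{d/p_1}_{p_1,1}$ and the modified velocity in $\dot B^{d/p_2-1}_{p_2,1}$. We prove local well-posedness for arbitrarily large data with positive temperature whenever
$$\Bigl|\frac1{p_1}-\frac1{p_2}\Bigr|\le\frac1d<\frac1{p_1}+\frac1{p_2}\quad\hbox{and}\quad p_1\le2p_2 .$$
For all other finite exponents we prove norm inflation, unless the viscosity and the conductivity obey one exceptional relation. We also obtain global solutions under a smallness condition that puts no bound on the ratio of the extreme temperatures. The proofs use the divergence-free part of the momentum as unknown, which removes the pressure from the principal part of the system.
\end{abstract}

\section{Introduction}

As the Mach number tends to zero, the Navier--Stokes equations for a heat-conducting ideal gas in $\R^d$, $d\ge2$, reduce to
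\begin{equation}\label{LM}
\left\{\begin{aligned}
&\pt\rho+\div(\rho v)=0,\\
&\pt(\rho v)+\div(\rho v\otimes v)-\div(2\zeta Sv)-\nabla(\eta\div v)+\nabla\Pi=0,\\
&C_p\div v=\div(k\nabla\vartheta),\qquad \rho\vartheta=1 .
\end{aligned}\right.
\end{equation}
Here $\rho$, $v$ and $\vartheta$ are the density, velocity and temperature, in suitable units, $Sv$ is the symmetric part of $\nabla v$, and $C_p>0$ is a constant. The conductivity $k>0$ and the viscosities $\zeta>0$ and $\eta$ are smooth functions of $\vartheta>0$. The limit is derived formally in \cite{Lions} and justified in \cite{Alazard}.

Smooth local solutions were constructed by Embid \cite{Embid}. Danchin and Liao \cite{DL} solved \eqref{LM} in critical Besov spaces. Later works treat a special relation between $k$ and $\zeta$ \cite{Liao,BGZ}, the inviscid system \cite{FL} and bounded domains \cite{Zhang}. As far as we know, the results of \cite{DL} are still the best ones in critical spaces.

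For density-dependent incompressible fluids ($k=0$), the theory with two Lebesgue exponents is due to Abidi and Paicu \cite{AP}. Large densities were treated, for restricted exponents, by Burtea \cite{Burtea} and Xu \cite{Xu}, among others. Norm inflation in the sense of Bourgain and Pavlovi\'c \cite{BP} is known for large exponents, both for that system \cite{Wan} and for compressible fluids \cite{CMZ,IO}. We know of no such result for \eqref{LM}. Our aim is to find exactly which exponents are admissible.

We regard the coefficients as functions of $\rho$, write $'=d/d\rho$, and set
$$\kappa=\frac{k\vartheta}{C_p},\qquad \mu=\frac\zeta\rho,\qquad b=\frac{\kappa(\kappa-2\zeta')}{\rho},\qquad n=\nabla\rho .$$
Following \cite{DL}, we use the divergence-free velocity $u=v+\kappa n/\rho$. Both $\rho(v-u)$ and $\zeta(v-u)$ are gradients, and
$$\div(2\zeta Sv)=\Delta(\zeta v)+\nabla\div(\zeta v)-\div(v\otimes\nabla\zeta+\nabla\zeta\otimes v).$$
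Collecting all gradients in a new pressure $Q$, we may therefore write \eqref{LM} as
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pt\rho+u\cdot n-\div(\kappa\nabla\rho)=0,\\
&\pt(\rho u)-\Delta(\zeta u)+\div\cT+\nabla Q=0,\\
&\div u=0,
\end{aligned}\right.
\end{equation}
with
$$\cT=\rho u\otimes u+(\zeta'-\kappa)(u\otimes n+n\otimes u)+b\,n\otimes n .$$
Let $\cP$ be the Leray projector and $\cQ={\rm Id}-\cP$. As usual, the second equation is understood after applying $\cP$, and its $\cQ$ part defines $\nabla Q$. One has $b=\rho^{-3}\kappa\beta$, where $\beta=k/(C_p\vartheta)+2\,d\zeta/d\vartheta$ is the coefficient singled out in \cite{DL}. In particular $b>0$ if the viscosity does not decrease with the temperature.

System \eqref{sys} is invariant under $(\rho,u)\mapsto(\rho,\lambda u)(\lambda^2t,\lambda x)$. This leads to the spaces
$$\B^k_q=\dot B^{d/q+k}_{q,1},\qquad X^q_T=C([0,T];\B^0_q)\cap L^1_T(\B^2_q),\qquad Y^q_T=C([0,T];\B^{-1}_q)\cap L^1_T(\B^1_q).$$
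With $a=\rho-1$, we take data $(a_0,u_0)$ in $E^{p_1,p_2}=\B^0_{p_1}\times\B^{-1}_{p_2}$ and look for $(a,u)$ in $F_T^{p_1,p_2}=X^{p_1}_T\times Y^{p_2}_T$. The map $a\mapsto\vartheta-1$ is locally bi-Lipschitz in these spaces, so all statements may be read in terms of the temperature. Let $\cR$ be the set of $(p_1,p_2)\in[1,\infty)^2$ such that
\begin{equation}\label{range}
\Bigl|\frac1{p_1}-\frac1{p_2}\Bigr|\le\frac1d,\qquad p_1\le2p_2,\qquad\frac1{p_1}+\frac1{p_2}>\frac1d\,.
\end{equation}

Theorem 1.1 of \cite{DL} gives well-posedness if $(p_1,p_2)\in\cR$, $p_1<2d$ and $a_0$ is \emph{small}. Theorem 1.2 of \cite{DL} allows large $a_0$, in nonhomogeneous spaces, but only in a part of $\cR$ contained in $\{1<p_1\le4,\ 2\le p_2\le4\}$. That restriction comes from an $L^2$ estimate for the pressure. Our first result removes all these limitations.

\begin{thm}\label{th1}
Let $(p_1,p_2)\in\cR$ and $(a_0,u_0)\in E^{p_1,p_2}$, with $\inf(1+a_0)>0$ and $\div u_0=0$. There is $T>0$ such that \eqref{sys} has a unique solution $(a,u)\in F_T^{p_1,p_2}$ with these data and $\inf\rho>0$. Moreover, $\pt u$ and $\nabla Q$ belong to $L^1_T(\B^{-1}_{p_2})$.

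The same $T$ works in a neighborhood of $(a_0,u_0)$, on which the flow map is Lipschitz continuous. Near $(0,0)$ one may take $T=\infty$. If $p_2>1$, the local statements also hold in the corresponding nonhomogeneous spaces.
\end{thm}

Thus $p_1$ may take any value in $[1,3d)$, and the cases of equality in \eqref{range} are allowed for large data.

The key unknown is $m=\cP(\rho u)=\cP(\rho v)$. Write $z\wedge y=z\otimes y-y\otimes z$. Since $(\Delta\cP f)_i=\sum_j\partial_j(\partial_jf_i-\partial_if_j)$ and $\rho u-m$ is a gradient, we have for every scalar function $F$
\begin{equation}\label{curl}
\Delta\cP(F\rho u)=\Delta\cP(Fm)+\div\bigl((\rho u-m)\wedge\nabla F\bigr).
\end{equation}
Take $F=\mu(\rho)$, and let $M_\rho u=\cP(\rho u)$ for divergence-free $u$. Then \eqref{sys} becomes
\begin{equation}\label{sysm}
\left\{\begin{aligned}
&\pt\rho-\div(\kappa\nabla\rho)=-u\cdot n,\\
&\pt m-\Delta\cP(\mu m)=\cP\div\cB,\qquad\cB=(\rho u-m)\wedge\nabla\mu-\cT,\\
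&M_\rho u=m.
\end{aligned}\right.
\end{equation}
The left-hand sides of the first two equations are parabolic differential operators. The elliptic problem with variable coefficients, which is the inversion of $M_\rho$, enters only through quadratic terms.

If $m$ rather than $u$ is prescribed at $t=0$, the system can be solved for arbitrarily large exponents. For $2d<p<\infty$ and $\sigma=1-d/p$, set
$$\|w\|_{K_T}=\sup_{0<t<T}\Bigl(t^{\sigma/2}\|w(t)\|_{L^p}+t^\sigma\|w(t)\|_{\Bw\sigma}\Bigr),\qquad \cN_0=\|\nabla\rho_0\|_{\Bw{-\sigma}}+\|m_0\|_{\Bw{-\sigma}} .$$
The spaces $\Bw{-\sigma}=\Bw{d/p-1}$ increase with $p$, so the restriction $p>2d$ costs nothing.

\begin{thm}\label{th2}
Let $2d<p<\infty$, $0<\underline\rho\le\rho_0\le\overline\rho<\infty$ and $\div m_0=0$.
\begin{itemize}
\item[(i)] There are $\eps_0,\eps_1,C>0$, depending only on $d,p,\underline\rho,\overline\rho,\kappa,\zeta$, with the following property. If $\cN_0\le\eps_0$, then \eqref{sys} has exactly one global solution such that $(\rho,m)(t)\to(\rho_0,m_0)$ in $\cS'$ as $t\to0$ and
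\begin{equation}\label{class}
\underline\rho/2\le\rho\le2\overline\rho,\qquad\|(\nabla\rho,u)\|_{K_\infty}\le\eps_1 .
\end{equation}
It satisfies $\|(\nabla\rho,u)\|_{K_\infty}+\sup_t\|(\nabla\rho,m)(t)\|_{\Bw{-\sigma}}\le C\cN_0$ and the Lipschitz estimate \eqref{lip}.
\item[(ii)] Let $(p_1,p_2)\in\cR$, and decrease $\eps_0$ depending on $(p_1,p_2)$. If in addition $m_0=\cP(\rho_0u_0)$ with $(\rho_0-1,u_0)\in E^{p_1,p_2}$ and $\div u_0=0$, then $(a,u)\in F_T^{p_1,p_2}$ for all $T<\infty$.
\item[(iii)] If $(\rho_0-1,m_0)\in E^{p,p}$, with no smallness condition, then existence and uniqueness in the class \eqref{class} hold on some interval $(0,T)$, with $T$ and $\eps_1$ depending on the data.
\end{itemize}
\end{thm}

\begin{rem}
The ratio $\sup\vartheta_0/\inf\vartheta_0$ may be arbitrarily large in (i) and (ii); see \eqref{logprofile}. The global result of \cite{DL} requires $\vartheta_0$ to be uniformly close to a constant.
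\end{rem}

Our last result shows that the range \eqref{range} is optimal.

\begin{thm}\label{th3}
Assume that $b\not\equiv0$, and let $(p_1,p_2)\in[1,\infty)^2\setminus\cR$. There exist $a^\infty\in C_c^\infty$, with $\inf(1+a^\infty)>0$, and Schwartz data $(a_0^k,u_0^k)$ converging to $(a^\infty,0)$ in $E^{p_1,p_2}$, whose solutions are global, belong to $F_T^{1,1}\subset F_T^{p_1,p_2}$ for all $T<\infty$, and satisfy
$$\sup_{0<t\le1/k}\|(a^k,u^k)(t)\|_{E^{p_1,p_2}}\ge k .$$
If $b(1)\ne0$, one may take $a^\infty=0$. The same holds for nonhomogeneous norms.
\end{thm}

We add some comments on the scope and on the methods.
\begin{itemize}
\item Some assumption on $b$ is needed in Theorem \ref{th3}. The proof of Theorem \ref{th1} uses $p_1\le2p_2$ only for the term $b\,n\otimes n$, so this condition can be dropped if $b\equiv0$. We do not determine the exact range in that exceptional case, which is the one studied in \cite{Liao}.
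\item We do not treat infinite exponents, nor global existence for general large data when $d=2$.
\item Our linear estimates rest on the classical freezing of coefficients; see \cite{CHN} for its use with critical data. Time-weighted norms go back to Kato \cite{Kato} and Cannone \cite{Cannone}. Inverting an elliptic operator through small or compact commutators is the method of Iwaniec and Sbordone \cite{IS}. The last case of Theorem \ref{th3} exploits the low frequencies of a product of two oscillating functions, as in \cite{CMZ,Wan,IO}.
\end{itemize}

Section \ref{s2} contains product estimates and the inversion of $M_\rho$. The three theorems are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}.

\section{Tools}\label{s2}

We write $\|\cdot\|_q$ for the norm of $L^q$ and $\|\cdot\|_{q,k}$ for that of $\B^k_q$. The letter $F$ denotes a smooth function on $(0,\infty)$. When two solutions are compared, the second one carries a tilde and $\delta f=f-\tilde f$.

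\subsection{Besov spaces and products}

We use the homogeneous Littlewood--Paley operators $\Delta_j,S_j$ of \cite[Chapter 2]{BCD}, with radial symbols, and set $f_j=\Delta_jf$. The following facts are standard; see \cite{BCD}.
\begin{itemize}
\item $\B^k_q\hookrightarrow\B^k_r$ if $q\le r$. For $q<\infty$, $\B^0_q$ is an algebra, is embedded in $L^\infty$, and contains $C_c^\infty$ as a dense subspace.
\item $\|f\|_{q,k+1}\approx\|\nabla f\|_{q,k}$ and $\|f\|_{q,0}^2\le\|f\|_{q,-1}\|f\|_{q,1}$.
\item Besov norms are lower semicontinuous for convergence in $\cS'$, and $\cP$ is bounded for them.
\item If $k\ge0$, then $\|F(\rho)-F(1)\|_{q,k}\le C\|a\|_{q,k}$, with $C$ depending on $F$, $\inf\rho$ and $\sup\rho$.
\item The map $a\mapsto F(1+a)-F(1)$ is Lipschitz on bounded subsets of $\B^0_q$ on which $1+a$ stays away from $0$. By Leibniz' rule, the same is true in $X^q_T$, uniformly in $T$.
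\end{itemize}
We often drop the index $T$. The seminorms
$$|h|_{X^q}=\|h\|_{L^1_T(\B^2_q)}+\|h\|_{L^2_T(\B^1_q)},\qquad|w|_{Y^q}=\|w\|_{L^1_T(\B^1_q)}+\|w\|_{L^2_T(\B^0_q)}$$
are controlled by the full norms, and they tend to $0$ with $T$ for fixed $h$ and $w$. Bony's decomposition reads $fg=T_fg+T'_gf$, with $T_fg=\sum_jS_{j-1}f\,g_j$ and $T'_gf=\sum_jS_{j+2}g\,f_j$.

\begin{lem}\label{para}
Let $q,r,\ell\in[1,\infty)$ and $k\in\{0,1\}$. Then
\begin{align}
\|T_gf\|_{q,k}+\|T'_gf\|_{q,k}&\lesssim\|g\|_\infty\|f\|_{q,k},\label{Pa}\\
\|T_gf\|_{q,k}+\|T'_gf\|_{q,k}&\lesssim\|g\|_{\ell,-1}\|f\|_{r,k+1}\quad\hbox{if }\ \tfrac1q-\tfrac1r\le\min(\tfrac1d,\tfrac1\ell),\label{Pb}\\
\|fg\|_{p_2,-1}&\lesssim\|f\|_{p_1,0}\|g\|_{p_2,-1}\quad\hbox{if }(p_1,p_2)\in\cR.\label{Pc}
\end{align}
\end{lem}

\begin{proof}
The $j$-th terms of $T$ and $T'$ have spectrum in a ball of radius $C2^j$, and $d/q+k>0$. So it suffices to estimate them one by one, which gives \eqref{Pa}. For \eqref{Pb} we may assume $r\ge q$, by embedding. Let $1/s=1/q-1/r$, so that $s\ge\max(d,\ell)$. Bernstein's inequality gives $\|S_jg\|_s\lesssim2^{j(1-d/s)}\|g\|_{\ell,-1}$, and H\"older's inequality concludes.

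For $T$ the spectra lie in annuli, so both bounds also hold with $k=-1$. This controls the two paraproducts in \eqref{Pc}. The remainder is bounded in $\B^{-1}_s\hookrightarrow\B^{-1}_{p_2}$, where $1/s=\min(1,1/p_1+1/p_2)$, because $d/s-1>0$.
\end{proof}

Integration in time gives three pairs of estimates, with constants independent of $T$. If $r,\ell\le q$, then \eqref{Pa} yields
\begin{equation}\label{T1}
\|fg\|_{L^1(\B^0_q)}\lesssim|f|_{Y^r}|g|_{Y^\ell},\qquad|hg|_{Y^q}\lesssim\|h\|_{X^r}|g|_{Y^q}.
\end{equation}
If $1/q\le1/r+1/d$, then \eqref{Pa} and \eqref{Pb} with $\ell=q$ yield
\begin{equation}\label{T2}
\|fg\|_{L^1(\B^0_q)}\lesssim|f|_{Y^r}\|g\|_{Y^q},\qquad|hg|_{Y^q}\lesssim\|h\|_{L^\infty}|g|_{Y^q}+|h|_{X^r}\|g\|_{Y^q}.
\end{equation}
If $(p_1,p_2)\in\cR$, then
\begin{equation}\label{T3}
\|fg\|_{L^1(\B^0_{p_2})}\lesssim\|f\|_{Y^{p_1}}\|g\|_{Y^{p_1}},\qquad\|hg\|_{Y^{p_2}}\lesssim\|h\|_{X^{p_1}}\|g\|_{Y^{p_2}}.
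\end{equation}
The first bound is \eqref{Pb} with $r=\ell=p_1$ and $q=p_2$; this is where $p_1\le2p_2$ is used. The second one follows from \eqref{Pc} and \eqref{T2}.

\subsection{Recovering the velocity from the momentum}

\begin{lem}\label{ell}
Let $p_1<\infty$, $a\in\B^0_{p_1}$ and $\inf\rho>0$. Let $E$ be $\B^{-1}_{p_2}$ with $(p_1,p_2)\in\cR$, or $L^p$ with $1<p<\infty$, or the intersection of these two spaces. Then $M_\rho$ is an isomorphism of the space $E_{\rm df}$ of divergence-free fields in $E$.
\end{lem}

\begin{proof}
We first show that $u\mapsto\cQ(au)$ is compact from $E_{\rm df}$ to $E$. By density and \eqref{Pc}, we may assume $a\in C_c^\infty$. Let $(u^k)$ be bounded in $E_{\rm df}$ and tend to $0$ in $\cS'$.

Since $\cQ(au^k)=\nabla\Delta^{-1}(u^k\cdot\nabla a)$, the frequencies above $2^J$ contribute $O(2^{-J})$ to its norm. The distributions $au^k$ have a fixed compact support and bounded order. Hence each block $\Delta_j(au^k)$ tends to $0$ in every $L^q$, and $\|\Delta_j(au^k)\|_q\le C2^{jd(1-1/q)}$ for $j\le0$. So the frequencies below $2^{-J}$ contribute $O(2^{-J(d-1)})$ in $\B^{-1}_{p_2}$ and $O(2^{-Jd/p'})$ in $L^p$. This proves compactness.

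Now $M_{1/\rho}M_\rho u=u-\cP(\rho^{-1}\cQ(au))$. Thus $L=M_{1/\rho}M_\rho$ is a compact perturbation of the identity, both on $E_{\rm df}$ and on $E_{\rm df}\cap L^2$. On the second space $L$ is injective, because $\int M_\rho u\cdot u=\int\rho|u|^2$, and likewise for $1/\rho$. Hence $L$ is bijective there. Its range in $E_{\rm df}$ is then dense and closed, so $L$ is onto $E_{\rm df}$, and therefore bijective. The same argument applies to $M_\rho M_{1/\rho}$.
\end{proof}

Let $(p_1,p_2)\in\cR$. Suppose that $\|a\|_{X^{p_1}}\le\Gamma$ and that $M_{\rho(t)}^{-1}$ has norm at most $\Gamma$ on $\B^{-1}_{p_2}$ for all $t$. Inversion of operators is smooth, so $u=M_\rho^{-1}m$ may be differentiated with respect to translations:
$$M_\rho\partial_iu=\partial_im-\cP(u\,\partial_ia),$$
and similarly at second order. By \eqref{Pc},
\begin{align*}
\|u\|_{p_2,0}&\le C_\Gamma\bigl(\|m\|_{p_2,0}+\|a\|_{p_1,1}\|m\|_{p_2,-1}\bigr),\\
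\|u\|_{p_2,1}&\le C_\Gamma\bigl(\|m\|_{p_2,1}+\|a\|_{p_1,1}\|u\|_{p_2,0}+\|a\|_{p_1,2}\|m\|_{p_2,-1}\bigr).
\end{align*}
Therefore
\begin{equation}\label{ellT}
\|u\|_{Y^{p_2}}\le C_\Gamma\|m\|_{Y^{p_2}},\qquad|u|_{Y^{p_2}}\le C_\Gamma\bigl(|m|_{Y^{p_2}}+|a|_{X^{p_1}}\|m\|_{Y^{p_2}}\bigr).
\end{equation}

\section{The proof of Theorem \ref{th1}}\label{s3}

\subsection{The linearized equations}

Let $0<\underline\nu\le\nu(t,x)\le\overline\nu$. We consider
\begin{equation}\label{lin}
\pt h-\div(\nu\nabla h)=G,\qquad\pt w-\Delta\cP(\nu w)=H,
\end{equation}
with data $h_0$ and $w_0$, where $w_0$ and $H$ are divergence-free. Since $\nabla\div=\Delta\cQ$, both $\nabla h$ and $w$ solve a problem of the form
\begin{equation}\label{linA}
\pt w-\Delta\cA(\nu w)=g,\qquad\cA w=w,\qquad\cA\in\{\cP,\cQ\}.
\end{equation}
Let $[\nu]_\gamma$ be the H\"older seminorm of order $\gamma\in(0,1]$ in the space variable.

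\begin{lem}\label{freeze}
For $1\le q\le\infty$, solutions of \eqref{linA} satisfy
\begin{multline*}
\|w_j(t)\|_q\le Ce^{-c4^jt}\|w_j(0)\|_q\\
+C\int_0^te^{-c4^j(t-s)}\Bigl(\|g_j\|_q+2^{j(2-\gamma)}[\nu]_\gamma\|w_j\|_q+4^j\|[\Delta_j,\nu]w\|_q\Bigr)ds,
\end{multline*}
where $c$ and $C$ depend only on $d$ and $\underline\nu$.
\end{lem}

\begin{proof}
Fix $x$ and set $\nu^x(t)=\nu(t,x)$. Let $\tilde\Delta_j$ be a smooth annular cut-off with $\tilde\Delta_j\Delta_j=\Delta_j$. Since $\cA w_j=w_j$,
$$\pt w_j-\nu^x\Delta w_j=g_j+\tilde\Delta_j\Delta\cA\bigl((\nu-\nu^x)w_j+[\Delta_j,\nu]w\bigr).$$
The propagator of the left-hand side is $e^{\tau\Delta}$, with $\tau=\int_s^t\nu^x\ge\underline\nu(t-s)$. The kernels of $\tilde\Delta_je^{\tau\Delta}$ and $4^{-j}\tilde\Delta_je^{\tau\Delta}\Delta\cA$ are bounded by
$$Ce^{-c4^j(t-s)}2^{jd}(1+2^j|z|)^{-d-2},$$
and this bound does not depend on $x$. Evaluate Duhamel's formula at the point $x$, and use $|\nu(s,y)-\nu^x(s)|\le[\nu(s)]_\gamma|x-y|^\gamma$. Taking the $L^q$ norm in $x$ and applying Young's inequality gives the result.
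\end{proof}

\begin{prop}\label{linY}
Let $q,r\in[1,\infty)$ with $1/q\le1/r+1/d$. Suppose that $\nu-\nu_\infty\in X^r_T$ for some constant $\nu_\infty$. There are $c_0,C>0$, independent of $T$ and depending on $\nu$ only through $\underline\nu$, such that if $|\nu-\nu_\infty|_{X^r}\le c_0$, then \eqref{lin} has a unique solution in $X^q_T\times Y^q_T$, and
$$\|h\|_{X^q}\le C\bigl(\|h_0\|_{q,0}+\|G\|_{L^1(\B^0_q)}\bigr),\qquad\|w\|_{Y^q}\le C\bigl(\|w_0\|_{q,-1}+\|H\|_{L^1(\B^{-1}_q)}\bigr).$$
\end{prop}

\begin{proof}
Consider \eqref{linA}, and put $\nu^\circ=\nu-\nu_\infty$. We have
$$[\Delta_j,\nu]w=\sum_{|i-j|\le4}\Bigl([\Delta_j,S_{i-1}\nu^\circ]w_i+(S_{i-1}\nu^\circ-\nu^\circ)\Delta_jw_i\Bigr)+\Delta_jT'_w\nu^\circ .$$
Each term of the sum has $L^q$ norm at most $C2^{-j}\|\nabla\nu\|_\infty\|w_i\|_q$. So Lemma \ref{freeze} with $\gamma=1$ gives, after summation over $j$,
\begin{equation}\label{apriori}
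\|w\|_{Y^q}\le C\|w_0\|_{q,-1}+C\int_0^T\bigl(\|g\|_{q,-1}+\|\nabla\nu\|_\infty\|w\|_{q,0}+\|T'_w\nu^\circ\|_{q,1}\bigr)dt .
\end{equation}
By \eqref{Pb}, the last two terms contribute at most $C|\nu^\circ|_{X^r}\|w\|_{Y^q}$, and they can be absorbed. The equations and \eqref{T2} then bound $\pt h$ in $L^1(\B^0_q)$ and $\pt w$ in $L^1(\B^{-1}_q)$.

These estimates are uniform along the path $(1-s)\underline\nu+s\nu$, $0\le s\le1$, which starts from the heat equation. Existence follows by the method of continuity.
\end{proof}

\subsection{Well-posedness for large data}

\subsubsection*{Step 1. The iteration map}

By \eqref{Pc}, $m_0=\cP(\rho_0u_0)$ belongs to $\B^{-1}_{p_2}$. Set
$$(a_*,m_*)=e^{t\Delta}(a_0,m_0),\qquad\rho_*=1+a_*,\qquad\kappa_*=\kappa(\rho_*),\qquad\mu_*=\mu(\rho_*).$$
Given a small $\eps>0$, take $T$ so small that
\begin{equation}\label{smallT}
\sup_{t\le T}\|a_*(t)-a_0\|_{p_1,0}+|a_*|_{X^{p_1}}+|m_*|_{Y^{p_2}}\le\eps .
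\end{equation}
In this section, constants may depend on the data, but not on $\eps$ or $T$.

Consider pairs $(a,m)$ with $\div m=0$ and $\|a-a_*\|_{X^{p_1}}+\|m-m_*\|_{Y^{p_2}}\le\eps$. Then $a(t)$ stays within $2\eps$ of $a_0$ in $\B^0_{p_1}$. By Lemma \ref{ell} and a Neumann series, the operators $M_{\rho(t)}^{-1}$ are uniformly bounded. Put $u=M_\rho^{-1}m$. We define $\Psi(a,m)=(h,w)$ as the solution of
\begin{equation}\label{Psi}
\begin{aligned}
\pt h-\div(\kappa_*\nabla h)&=G:=\div\bigl((\kappa(\rho)-\kappa_*)n\bigr)-u\cdot n,\\
\pt w-\Delta\cP(\mu_*w)&=H:=\Delta\cP\bigl((\mu(\rho)-\mu_*)m\bigr)+\cP\div\cB,
\end{aligned}
\end{equation}
with data $(a_0,m_0)$. Proposition \ref{linY} applies with $r=p_1$ and $q\in\{p_1,p_2\}$. The fixed points of $\Psi$ are the solutions of \eqref{sysm}.

\subsubsection*{Step 2. Nonlinear estimates}

The quantities $u\cdot n$ and $\cB$ are sums of products of two factors. A factor is either \emph{thermal}, that is of the form $\nabla F(\rho)$, or \emph{kinetic}, that is equal to $u$, $\rho u$ or $m$. We measure thermal factors in $Y^{p_1}$ and kinetic factors in $Y^{p_2}$. By \eqref{T2}--\eqref{ellT} and the composition estimates, every factor $f$ satisfies $\|f\|\le C$ and $|f|\le C\eps$. Also $\|F(\rho)-F(\rho_*)\|_{X^{p_1}}\le C\eps$.

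Take two pairs as in Step 1, and let $x=\|\delta a\|_{X^{p_1}}$ and $y=\|\delta m\|_{Y^{p_2}}$. We have
\begin{equation}\label{du}
\delta u=M_\rho^{-1}\bigl(\delta m-\cP(\delta a\,\tilde u)\bigr).
\end{equation}
Hence $\|\delta f\|\le Cx$ for thermal factors and $\|\delta f\|\le C(x+y)$ for kinetic factors. The second bound in \eqref{T1} gives
$$\bigl|\delta\bigl((\kappa(\rho)-\kappa_*)n\bigr)\bigr|_{Y^{p_1}}\le C\eps x .$$
For the other terms we distinguish two cases.

\emph{Case $p_1\le p_2$.} By \eqref{T1}, the differences of $\cB$ and of $(\mu(\rho)-\mu_*)m$ contribute at most $C\eps(x+y)$. Moreover $|\delta a\,\tilde u|_{Y^{p_2}}\le C\eps x$, so \eqref{du} and \eqref{ellT} give $|\delta u|_{Y^{p_2}}\le C(\eps x+y)$. We now apply \eqref{T2}, with $q=p_1$ and $r=p_2$, to $\delta u\cdot n+\tilde u\cdot\delta n$. This yields
\begin{equation}\label{case1}
\|\delta G\|_{L^1(\B^0_{p_1})}\le C(\eps x+y),\qquad\|\delta H\|_{L^1(\B^{-1}_{p_2})}\le C\eps(x+y).
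\end{equation}

\emph{Case $p_1>p_2$.} By \eqref{T1}, the differences of $u\cdot n$ and of $\rho u\otimes u$ contribute at most $C\eps(x+y)$. By \eqref{T2}, a product of a thermal and a kinetic factor contributes at most $Cx+C\eps(x+y)$. By \eqref{T3}, the term $b\,n\otimes n$ contributes at most $Cx$, and $(\mu(\rho)-\mu_*)m$ at most $C(x+\eps y)$. Thus
\begin{equation}\label{case2}
\|\delta G\|_{L^1(\B^0_{p_1})}\le C\eps(x+y),\qquad\|\delta H\|_{L^1(\B^{-1}_{p_2})}\le C(x+\eps y).
\end{equation}

In each case exactly one coefficient is not small, and it is off the diagonal. Use the norm $\sqrt\eps\,x+y$ in the first case and $x+\sqrt\eps\,y$ in the second. Then $\Psi$ has Lipschitz constant $C\sqrt\eps$ on the closed ball of center $(a_*,m_*)$ and radius $\eps^{3/2}$ for that norm. We fix $\eps$ so that $C\sqrt\eps\le1/2$.

\subsubsection*{Step 3. Existence, stability and uniqueness}

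The difference $\Psi(a_*,m_*)-(a_*,m_*)$ solves the linear equations of \eqref{Psi} with zero data and sources
\begin{equation}\label{center}
\div\bigl((\kappa_*-1)n_*\bigr)-u_*\cdot n_*,\qquad\Delta\cP\bigl((\mu_*-1)m_*\bigr)+\cP\div\cB_* ,
\end{equation}
where stars denote evaluation at $(a_*,m_*)$. These are fixed integrable functions of time with values in $\B^0_{p_1}$ and $\B^{-1}_{p_2}$. So, for small $T$, the difference has norm at most $\eps^{3/2}/4$. Then $\Psi$ maps the ball into itself and has a unique fixed point there. By \eqref{ellT}, $u\in Y^{p_2}_T$, and $u(0)=u_0$.

For nearby data we keep the same $\rho_*$ and the same ball, and change only the initial values in \eqref{Psi}. By \eqref{Pc}, these values are locally Lipschitz functions of $(a_0,u_0)$. Hence so is the fixed point, and so is $u$ by \eqref{du}. If $(a_0,u_0)=(0,0)$, then \eqref{smallT} holds with $T=\infty$ and the sources \eqref{center} vanish. This gives the global statement.

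For any solution in $F_T^{p_1,p_2}$ with the given data, $(a-a_*,m-m_*)$ tends to $0$ in $X^{p_1}_t\times Y^{p_2}_t$ as $t\to0$. So it lies in the ball for small $t$, and the solution coincides with ours on $[0,t]$. Restarting from the last time of coincidence proves uniqueness on $[0,T]$.

By \eqref{Pc}, the field $\pt u=M_\rho^{-1}(\pt m-\cP(u\,\pt a))$ belongs to $L^1_T(\B^{-1}_{p_2})$. Hence so do $\pt(\rho u)$ and
$$\nabla Q=-\cQ\bigl(\pt(\rho u)-\Delta(\zeta u)+\div\cT\bigr).$$
The integrability of $\pt a$ and $\pt u$ also gives the Chemin--Lerner bounds $\tilde L^\infty_T$ of \cite{DL}.

\subsubsection*{Step 4. Nonhomogeneous spaces}

Let now $\B^k_q=B^{d/q+k}_{q,1}$, $T\le1$ and $p_2>1$, so that $\cP$ is bounded on $\B^k_{p_2}$. Section \ref{s2} holds with the same proofs, using $\|f\|_{q,k+1}\approx\|\nabla f\|_{q,k}+\|f\|_{q,-1}$ for $k\ge-1$.

In Proposition \ref{linY}, we apply Lemma \ref{freeze} to the blocks $j\ge0$, and replace $\|\nabla\nu\|_\infty$ by $\|\nu^\circ\|_{r,1}$ in \eqref{apriori}. For the low-frequency block, we integrate \eqref{lin} in time and use
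$$\|\Delta_{-1}\div(\nu\nabla h)\|_q\lesssim\overline\nu\|h\|_{q,1},\qquad\|\Delta_{-1}\Delta\cP(\nu w)\|_q\lesssim\overline\nu\|w\|_{q,0}.$$
These terms come with a factor $T^{1/2}$ and are absorbed for small $T$. Steps 1 to 3 are then unchanged for small $T$. \qed

\section{The proof of Theorem \ref{th2}}\label{s4}

\subsection{The linearized equations}

Set $\|h\|_Z=\|h\|_{L^\infty_{t,x}}+\|\nabla h\|_K$. Morrey's inequality $[h]_\sigma\lesssim\|\nabla h\|_p$ gives
\begin{equation}\label{Kprod}
\|[\Delta_j,h]w\|_p\lesssim2^{-j\sigma}\|\nabla h\|_p\|w\|_p,\qquad\|hw\|_K\lesssim\Bigl(\|h\|_{L^\infty}+\sup_tt^{\sigma/2}\|\nabla h\|_p\Bigr)\|w\|_K .
\end{equation}
Consequently $\|\nabla F(\rho)\|_K\lesssim\|\nabla\rho\|_K$ and $\|\delta F(\rho)\|_Z\lesssim\|\delta\rho\|_Z$, as long as the densities are bounded in $Z$ and bounded away from $0$.

\begin{prop}\label{linK}
There are $c_0,C>0$, depending only on $d,p,\underline\nu,\overline\nu$, such that if $\|\nabla\nu\|_{K_T}\le c_0$, then \eqref{lin} has a unique solution in $Z\times K_T$, and
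\begin{align*}
\|w\|_K+\sup_t\|w\|_{\Bw{-\sigma}}&\le C\Bigl(\|w_0\|_{\Bw{-\sigma}}+\sup_tt^\sigma\|H\|_{\Bw{\sigma-2}}\Bigr),\\
\|\nabla h\|_K+\sup_t\|\nabla h\|_{\Bw{-\sigma}}&\le C\Bigl(\|\nabla h_0\|_{\Bw{-\sigma}}+\sup_tt^\sigma\|G\|_{\Bw{\sigma-1}}\Bigr).
\end{align*}
The right-hand sides also bound $t^\sigma\|\pt w\|_{\Bw{\sigma-2}}$ and $t^\sigma\|\pt h\|_{\Bw{\sigma-1}}$ respectively. The second one, plus $C\|h_0\|_\infty$, bounds $\|h\|_{L^\infty}$.
\end{prop}

\begin{proof}
For \eqref{linA}, set $D=\|w_0\|_{\Bw{-\sigma}}+\sup_tt^\sigma\|g\|_{\Bw{\sigma-2}}+c_0\|w\|_K$. Apply Lemma \ref{freeze} with $q=p$ and $\gamma=\sigma$. By \eqref{Kprod}, the bracket in the integral is at most $CD\,2^{j(2-\sigma)}s^{-\sigma}$. Since $0<\sigma<1$, we get
$$\|w_j(t)\|_p\le CD\,2^{j\sigma}(1+4^jt)^{-\sigma}.$$
This bounds $\|w\|_{\Bw{-\sigma}}$ and $t^\sigma\|w\|_{\Bw\sigma}$ by $CD$. After summation over $j$, it also bounds $t^{\sigma/2}\|w\|_p$. We absorb $c_0\|w\|_K$. The time derivatives are then bounded by the equations and \eqref{Kprod}.

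Finally, choose $J$ with $4^{-J}\approx t$. By Bernstein's inequality,
$$\|h(t)\|_\infty\lesssim\|h_0\|_\infty+4^{J(1-\sigma)}\int_0^t\|\partial_sh\|_{\Bw{\sigma-1}}\,ds+2^{-J\sigma}\|\nabla h(t)\|_p ,$$
which gives the $L^\infty$ bound. Existence follows from the method of continuity.
\end{proof}

\subsection{Well-posedness for the momentum formulation}

\subsubsection*{Step 1. Inversion of $M_\rho$ in $L^p$}

By the theorem of Coifman, Rochberg and Weiss \cite{CRW}, the commutator $[\cQ,\rho]$ has norm at most $C\|\rho\|_{BMO}$ on $L^p$. Splitting $\rho=S_J\rho+({\rm Id}-S_J)\rho$ on a ball of radius $2^{-J}$ shows that $\|\rho\|_{BMO}\lesssim\|\nabla\rho\|_{\Bw{-\sigma}}$. If $\div u=0$, then $M_\rho u=\rho u-[\cQ,\rho]u$, whence
\begin{equation}\label{coerc}
\|M_\rho u\|_p\ge\bigl(\inf\rho-C\|\nabla\rho\|_{\Bw{-\sigma}}\bigr)\|u\|_p .
\end{equation}

Let $(\rho_*,m_*)=e^{t\Delta}(\rho_0,m_0)$ and $\eps_*=\|(\nabla\rho_*,m_*)\|_{K_T}$. In case (i), take $T=\infty$, so that $\eps_*\le C\cN_0$. Apply \eqref{coerc} along the segment joining $\underline\rho$ to $\rho_*(t)$. For small $\eps_0$, it shows that $M_{\rho_*(t)}$ is invertible on $L^p_{\rm df}$, with inverse of norm at most $2/\underline\rho$.

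In case (iii), $M_{\rho_0}$ is invertible by Lemma \ref{ell}, and $\rho_*(t)\to\rho_0$ uniformly as $t\to0$. Moreover $\eps_*\to0$ as $T\to0$, by density of smooth data. In both cases, the operators $M_{\rho_*(t)}^{-1}$ are uniformly bounded and $\eps_*$ is as small as we wish.

\subsubsection*{Step 2. Existence}

Consider two triples $(\rho,m,u)$ with $m=M_\rho u$ and $\underline\rho/2\le\rho\le2\overline\rho$, such that
$$\|(n,m)\|_K+\sup_tt^{\sigma/2}\|u\|_p\le\omega\le1 .$$
Assume that $M_{\rho(t)}^{-1}$ is uniformly bounded for the first one, and put $D=\|\delta\rho\|_Z+\|\delta m\|_K$. By \eqref{du} and H\"older's inequality,
\begin{equation}\label{Kquad}
t^{\sigma/2}\|\delta u\|_p\le CD,\qquad t^\sigma\bigl(\|\delta(u\cdot n)\|_{p/2}+\|\delta\cB\|_{p/2}\bigr)\le C\omega D .
\end{equation}
Note that $L^{p/2}\hookrightarrow\Bw{\sigma-1}$.

We use the map $\Psi$ of \eqref{Psi}, with unknown $(\rho,m)$, on the ball of center $(\rho_*,m_*)$ and small radius $R$ in $Z\times K$. On this ball $M_\rho^{-1}$ stays bounded, by a Neumann series. By \eqref{Kprod}, \eqref{Kquad} and Proposition \ref{linK}, $\Psi$ has Lipschitz constant $C(\eps_*+R)$. By \eqref{center}, it moves the center by at most $C_1\eps_*$. So $\Psi$ is a contraction of the ball of radius $R=2C_1\eps_*$.

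Proposition \ref{linK} bounds $(n,m)$ in $K$ and in $L^\infty(\Bw{-\sigma})$. Taking $F=1/\rho$ in \eqref{curl} gives
\begin{equation}\label{curlu}
\Delta u=\Delta\cP(m/\rho)+\div\bigl((\rho u-m)\wedge\nabla(1/\rho)\bigr),
\end{equation}
and hence $\|u\|_K\le C\eps_*$. Note also that if $\rho_0\equiv1$, then $\Psi$ preserves $\rho\equiv1$, so the solution has $\rho\equiv1$.

\subsubsection*{Step 3. Uniqueness and stability}

Compare the solution just constructed with any solution in the class \eqref{class}. The difference solves \eqref{lin} with $\nu=\kappa(\rho)$ and $\nu=\mu(\rho)$ respectively, and with sources
$$\div(\delta\kappa\,\tilde n)-\delta(u\cdot n),\qquad\Delta\cP(\delta\mu\,\tilde m)+\cP\div\delta\cB .$$
In the norms of Proposition \ref{linK}, these are at most $C\eps_1D$. For small $\eps_1$ we obtain
\begin{equation}\label{lip}
\|\delta\rho\|_Z+\|\delta m\|_K+\sup_tt^{\sigma/2}\|\delta u\|_p\le CD_0,\qquad D_0:=\|\delta\rho_0\|_\infty+\|(\delta n_0,\delta m_0)\|_{\Bw{-\sigma}} .
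\end{equation}
This proves (i) and (iii).

Suppose now that both data satisfy the assumptions of (i) and $\|\rho_0-1\|_\infty+\cN_0\le\omega$. Then $\|a\|_Z+\|\tilde a\|_Z\le C\omega$. Repeat the computation with the constant coefficients $\kappa(1)$ and $\mu(1)$ on the left-hand side. The sources are now $O(\omega D_0)$, and $\delta u-\delta m=-\cP\delta(au)$. Therefore
\begin{equation}\label{diff}
\|\delta n(t)-e^{\kappa(1)t\Delta}\delta n_0\|_p+\|\delta u(t)-e^{\mu(1)t\Delta}\delta m_0\|_p\le C\omega D_0\,t^{-\sigma/2}.
\end{equation}

We shall also need continuity for a weak topology.

\begin{lem}\label{weak}
If data satisfying the assumptions of (i) converge in $\cS'$, then for every $t>0$ the corresponding $(\rho,u)(t)$ converge in $\cS'$ to the solution with the limit data.
\end{lem}

\begin{proof}
By the bounds on the time derivatives, $(\rho^k,m^k)$ is equicontinuous on $[0,\infty)$ with values in $\cS'$. So a subsequence converges for every $t$. For $t>0$, the fields $n^k,m^k,u^k$ are bounded in $L^p\cap\Bw\sigma$. As $\sigma>d/p$, they are relatively compact for locally uniform convergence.

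Any cluster point $u(t)$ of $u^k(t)$ satisfies $M_{\rho(t)}u(t)=m(t)$, and this determines it by \eqref{coerc}. Dominated convergence shows that the limit solves \eqref{sysm}. It belongs to the class \eqref{class}, and uniqueness concludes.
\end{proof}

\subsubsection*{Step 4. Persistence of regularity}

We prove (ii). The map $\Psi$ is the same here as in Section \ref{s3}. Indeed, Lemma \ref{ell} and the method of continuity apply in the intersections of the spaces involved, so the two definitions agree. Hence, for small $T$, the iterates issued from $(\rho_*,m_*)$ converge in both settings, and the solution belongs to $F_T^{p_1,p_2}$.

Let $T^*$ be the supremum of such $T$, and suppose $T^*<\infty$. It suffices to show that the solution lies in $F_{T^*}^{p_1,p_2}$. For then, if $\eps_0$ is small enough, we may restart at $T^*$, with the bounds $\underline\rho/2$ and $2\overline\rho$. The shifted solution is in the corresponding uniqueness class, and we reach a contradiction.

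On $[T^*/2,T^*)$, the fields $n,m,u$ are bounded, since $L^p\cap\Bw\sigma\hookrightarrow L^\infty$. Below, $C'$ may depend on these bounds. Let $q=\max(p_1,p_2)$. As $\div u=0$, we have
$$\rho u=m+\nabla\Delta^{-1}\sum_jS_{j-1}n\cdot u_j+\cQ T'_ua,\qquad\|S_{j-1}n\|_\infty\le C\eps_02^j .$$
Together with \eqref{Pa}, this gives
$$\|u\|_{q,0}\le C\|\rho u\|_{q,0}+C'\|a\|_{q,0}\le C\eps_0\|u\|_{q,0}+C'\bigl(\|m\|_{q,0}+\|a\|_{q,0}\bigr).$$
We absorb the first term on the right. Using \eqref{Pa} again,
$$\|u\cdot n\|_{q,0}+\|\cB\|_{q,0}\le C'\bigl(\|(n,m)\|_{q,0}+\|n\|_{q,-1}\bigr).$$
Now apply \eqref{apriori} to $n$ and $m$ on $[t_0,t]$, with $\nu=\kappa(\rho)$ and $\nu=\mu(\rho)$, and bound the term $T'_w\nu^\circ$ by \eqref{Pa}. For $t_0<t<T^*$ and $t_0$ close to $T^*$,
$$\|(n,m)\|_{Y^q(t_0,t)}\le C\|(n,m)(t_0)\|_{q,-1}+C'(T^*-t_0)^{1/2}\|(n,m)\|_{Y^q(t_0,t)} .$$
Thus $(a,m)$ is bounded in $X^q\times Y^q$ up to $T^*$. By \eqref{curlu} and \eqref{Pa}, $|u|_{Y^q}$ is finite as well. So all the seminorms with exponent $q$, taken over $(t_0,T^*)$, tend to $0$ as $t_0\to T^*$.

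If $p_1<p_2$, apply Proposition \ref{linY} to $a$, with $\nu=\kappa(\rho)$ and $r=p_2$. By \eqref{T2} the source is at most $C|u|_{Y^{p_2}}\|a\|_{X^{p_1}}$, and it is absorbed near $T^*$.

In every case we now have $\pt a\in L^1(0,T^*;\B^0_{p_1})$. So $a$ is continuous up to $T^*$, and \eqref{ellT} holds on $[0,T^*]$ by Lemma \ref{ell}.

If $p_2<p_1$, apply Proposition \ref{linY} to $m$, with $\nu=\mu(\rho)$ and $r=p_1$. By \eqref{Pa} and \eqref{T2}--\eqref{ellT}, on $(t_0,t)$,
$$\|\cB\|_{L^1(\B^0_{p_2})}\le C'+C'\bigl(|a|_{X^{p_1}}+\|u\|_{L^2(L^\infty)}\bigr)\|m\|_{Y^{p_2}},$$
and the last term is absorbed near $T^*$.

In every case, then, $m\in Y^{p_2}_{T^*}$, and $u\in Y^{p_2}_{T^*}$ by \eqref{ellT}. \qed

\section{The proof of Theorem \ref{th3}}\label{s5}

Fix $p>2\max(d,p_1,p_2)$. We argue by contradiction.

\subsection{Reduction to perturbations of a constant state}

Choose $\rho_c>0$ with $b(\rho_c)\ne0$, taking $\rho_c=1$ if possible. We use Theorem \ref{th2} with $\underline\rho=\frac12\min(1,\rho_c)$, $\overline\rho=2\max(1,\rho_c)$, and the pair $(1,1)\in\cR$ in part (ii). Let $\phi\in C_c^\infty$ satisfy $0\le\phi\le\phi(0)=1$, and set
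\begin{equation}\label{logprofile}
a^\infty(x)=\frac{\rho_c-1}L\sum_{i=1}^L\phi(2^ix).
\end{equation}
Then $1+a^\infty(0)=\rho_c$, and
$$\|\nabla a^\infty\|_{\Bw{-\sigma}}\le|\rho_c-1|\,L^{-1}\|\nabla\phi\|_{p,-1}\le\eps_0/2$$
for large $L$. If the theorem fails, there is $\Lambda$ with the following property. Every Schwartz datum within distance $1/\Lambda$ of $(a^\infty,0)$ that satisfies the assumptions of Theorem \ref{th2} has a solution of norm at most $\Lambda$ in $E^{p_1,p_2}$ on $[0,1/\Lambda]$.

Take Schwartz $(a_0,u_0)$, with $\div u_0=0$, such that both its $E^{p_1,p_2}$ norm and the quantity $\cN_0$ attached to $(\rho_c+a_0,u_0)$ are small enough. Apply the above property to
$$\bigl(a^\infty+a_0(\lambda\,\cdot),\ \lambda u_0(\lambda\,\cdot)\bigr),\qquad\lambda=2^k\to\infty .$$
This also works for nonhomogeneous norms, since the low-frequency block of the perturbation tends to $0$.

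After rescaling, the initial density is $1+a^\infty(\cdot/\lambda)+a_0$ and the initial velocity is $u_0$. The initial momentum converges to $\cP((\rho_c+a_0)u_0)$ in $L^d\hookrightarrow\Bw{-\sigma}$. So Theorem \ref{th2} does apply for large $\lambda$. We use Lemma \ref{weak} and lower semicontinuity, and enlarge $\Lambda$. \emph{The solution with data $(\rho_c+a_0,u_0)$ then satisfies}
\begin{equation}\label{H}
\|\nabla\rho(t)\|_{p_1,-1}+\|u(t)\|_{p_2,-1}\le\Lambda\qquad\hbox{for all }t>0 .
\end{equation}
Dividing $\rho$ and $\zeta$ by $\rho_c$ preserves the form of the system. So we assume from now on that $\rho_c=1$ and $b(1)\neq0$.

\subsection{Wave packets}

A \emph{packet} is a finite sum of terms $f(x)e^{iN\xi\cdot x}$, with $\hat f\in C_c^\infty$ and $\xi\ne0$ fixed and $N$ large. Its spectrum lies in an annulus of size $N$, so its Besov norms of regularity $s$ are $O(N^s)$. The operators $\cP$, $N^{-1}\nabla$ and $e^{ct\Delta}$, for $t\le2N^{-2}$, act on each term as multiplication by their symbol at $N\xi$, up to $O(1/N)$ in every $L^q$. We also call the resulting functions packets.

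The data below have a small size $\tau$. We first fix $\tau$ and then let $N\to\infty$. The symbol $o$ refers to this limit, and the constants in $O(\cdot)$ do not depend on $\tau$, $N$ or $\Lambda$. We work on $I_N=[N^{-2},2N^{-2}]$, where $t^{-\sigma/2}\approx N^\sigma$. Let $\chi_N(t)=N^2\chi(N^2t)$, where $0\le\chi\in C_c^\infty(1,2)$ has integral $1$.

If \eqref{H} holds, $\psi$ is a packet and $q\ge\max(p_1,p')$, then
\begin{equation}\label{pair}
\begin{aligned}
\Bigl|\int F(\rho)\psi\Bigr|&\le C_\Lambda N^{-d/p_1},\\
\Bigl|\int F(\rho)u\cdot\psi\Bigr|&\le C_\Lambda N^{1-d/p_2}+\|u\|_p\min\bigl(C_\Lambda N^{-d/q},C\|a\|_\infty\bigr).
\end{aligned}
\end{equation}
The first bound follows from the composition estimate. For the second, let $2^J$ be a small multiple of $N$. Then $S_JF(\rho)\,\psi$ still has spectrum in an annulus of size $N$, which gives the first term. The remainder $({\rm Id}-S_J)F(\rho)$ is at most $C_\Lambda N^{-d/q}$ in $L^q$ and at most $C\|a\|_\infty$ in $L^\infty$.

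Test the momentum equation with $\varphi=N^{-1}\chi_N(t)\psi(x)$, where $\psi$ is a divergence-free packet. We get $\iint\cT:\nabla\varphi=-\iint(\rho u\cdot\pt\varphi+\zeta u\cdot\Delta\varphi)$. So \eqref{pair} gives
\begin{equation}\label{test}
\Bigl|\iint\cT:\nabla\varphi\Bigr|\le C_\Lambda N^{2-d/p_2}+\sup_{I_N}\|u\|_p\,\min\bigl(C_\Lambda N^{1-d/q},CN\|a\|_{L^\infty}\bigr).
\end{equation}

Fix a real radial function $A$ with $\hat A\in C_c^\infty$ and $\hat A(0)\ne0$. Since $A^2*\partial_2A\not\equiv0$, some translate $g$ of $A$ satisfies
$$c_A:=\int g^2\,\partial_2A\ne0 .$$
The solution with data $(a_0,u_0)=(\tau A,0)$ has $u\equiv0$. Indeed, by uniqueness $u$ commutes with all orthogonal transformations, so it is a radial field. It is also divergence-free and bounded for $t>0$.

Finally, suppose that $p_1<d$, and fix $q$ with $\max(p_1,p')<q<d$. If \eqref{H} holds and $a_0-\tau A$ is zero or a multiple of a packet, then
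\begin{equation}\label{frozen}
n(t)=\tau\nabla A+o(1)\quad\hbox{in }L^q+L^\infty,\quad\hbox{uniformly on }I_N .
\end{equation}
To see this, fix a large $J$. For large $N$ we have $n(t)-\tau\nabla A=({\rm Id}-S_J)n(t)+S_J(n(t)-n_0)$. By \eqref{H}, the first term is at most $C\Lambda2^{J(1-d/q)}$ in $L^q$. By Proposition \ref{linK}, the second is at most $C_Jt^{1-\sigma}$ in $L^\infty$.

\subsection{The four obstructions}

If $1/p_2>1/p_1+1/d$ and $p_1\le2p_2$, then $p_1<d$. So the following four cases cover the complement of $\cR$.

\subsubsection*{Case 1. $1/p_1>1/p_2+1/d$}

Here $p_1<d$. Take
$$a_0=\tau A,\qquad u_0=\alpha\,\cP\bigl(g\cos(Nx_1)e_2\bigr),\qquad\alpha=\tau N^{1-d/p_2}.$$
The data have size $O(\tau)$, so \eqref{H} holds. We compare them with $(\tau A,0)$. Then $\omega=O(\tau)$ and $D_0=O(\alpha N^{-\sigma})$ in \eqref{diff}, and $m_0=u_0+\tau\cP(Au_0)$. Hence, on $I_N$ and in $L^p$,
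$$u=\alpha\bigl(e^{-\mu(1)N^2t}g\cos(Nx_1)e_2+O(\tau)+o(1)\bigr).$$
Let $\varphi=\chi_Ng\cos(Nx_1)$. By \eqref{frozen},
$$\iint(u\cdot n)\varphi=\alpha\tau\bigl(c\,c_A+O(\tau)+o(1)\bigr),\qquad c=\tfrac12\int\chi(s)e^{-\mu(1)s}ds>0 .$$
Let $\Phi'=\kappa$. By the density equation, the same integral equals $\iint(\rho\,\pt\varphi+\Phi(\rho)\Delta\varphi)$. By \eqref{pair}, this is at most $C_\Lambda N^{2-d/p_1}=o(\alpha)$ in absolute value. For small $\tau$ and large $N$, we have a contradiction.

\subsubsection*{Case 2. $1/p_2>1/p_1+1/d$ and $p_1<d$}

Take
$$a_0=\tau A+\alpha N^{-1}g\sin(Nx_1),\qquad u_0=0,\qquad\alpha=\tau N^{1-d/p_1},$$
and compare again with $(\tau A,0)$, for which $\tilde u=0$. Both solutions satisfy \eqref{H} and \eqref{frozen}. By \eqref{lip} and \eqref{diff}, $\|\delta a\|_{L^\infty}=O(\alpha N^{-\sigma})$ and, on $I_N$ and in $L^p$,
$$u=O(\tau\alpha),\qquad\delta n=\alpha\bigl(e^{-\kappa(1)N^2t}g\cos(Nx_1)e_1+O(\tau)+o(1)\bigr).$$
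Take $\psi=\cP(g\sin(Nx_1)e_2)$. Up to $O(1/N)$, the only nonzero entry of $N^{-1}\nabla\psi$ is $N^{-1}\partial_1\psi_2=g\cos(Nx_1)$. Applying \eqref{test} to both solutions gives
$$\Bigl|\iint\delta\cT:\nabla\varphi\Bigr|\le C_\Lambda\bigl(N^{2-d/p_2}+N^{1-d/q}\alpha\bigr)=o(\alpha).$$
On the other hand,
$$\delta\cT=\rho u\otimes u+(\zeta'-\kappa)(u\otimes n+n\otimes u)+\delta b\;\tilde n\otimes\tilde n+b(\rho)(\delta n\otimes n+\tilde n\otimes\delta n).$$
By \eqref{frozen}, the terms containing $u$ contribute $O(\tau^2\alpha)+o(\alpha)$. The term containing $\delta b$ contributes $o(\alpha)$, because \eqref{H} bounds $\tilde n$ in $L^d$. In the last term we use \eqref{frozen} and $b(\rho)=b(1)+O(\tau)$. Altogether,
$$\iint\delta\cT:\nabla\varphi=\alpha\tau\bigl(c'\,b(1)\,c_A+O(\tau)+o(1)\bigr),\qquad c'=\tfrac12\int\chi(s)e^{-\kappa(1)s}ds>0 .$$
This is again a contradiction.

\subsubsection*{Case 3. $p_1>2p_2$}

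Take
$$a_0=\alpha N^{-1}g\,\bigl(\sin(Nx_1)+\tfrac12\sin(2Nx_2)\bigr),\qquad u_0=0,\qquad\alpha=\tau N^{1-d/p_1},$$
and compare with the constant solution. Now $\omega$, $D_0$ and $\|a\|_{L^\infty}$ are $O(\alpha N^{-\sigma})$, which tends to $0$. By \eqref{diff}, on $I_N$ and in $L^p$, we have $u=O(\alpha^2N^{-\sigma})=o(\alpha)$ and
$$n=\alpha g\bigl(e^{-\kappa(1)N^2t}\cos(Nx_1)e_1+e^{-4\kappa(1)N^2t}\cos(2Nx_2)e_2\bigr)+o(\alpha).$$
Take $\psi=\cP(g^2\,V(N\cdot))$, where
$$V(y)=2\cos y_1\sin2y_2\,e_1-\sin y_1\cos2y_2\,e_2 .$$
The field $V$ is divergence-free, and $\partial_2V_1+\partial_1V_2=3\cos y_1\cos2y_2$. The diagonal terms of $n\otimes n:\nabla V$ have zero mean over a period. Hence
$$\iint\cT:\nabla\varphi=\alpha^2\Bigl(\tfrac34\,b(1)\int g^4\,dx\int\chi(s)e^{-5\kappa(1)s}ds+o(1)\Bigr).$$
But \eqref{test} bounds this integral by $C_\Lambda N^{2-d/p_2}+C\alpha^3N^{1-2\sigma}$. The first term is $o(\alpha^2)$ because $p_1>2p_2$. So is the second, because $\alpha N^{1-2\sigma}=\tau N^{2d/p-d/p_1}\to0$. This is a contradiction.

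\subsubsection*{Case 4. $1/p_1+1/p_2\le1/d$}

Define $r\le p_2$ by $1/p_1+1/r=1/d$. Let $f_1,f_2$ be real functions with $\hat f_i\in C_c^\infty$, $\|f_1\|_{p_1}\le\tau$ and $\|f_2\|_r\le\tau$. Take
$$a_0=N^{-d/p_1}f_1\cos(Nx_1),\qquad u_0=N^{d/p_1}\cP\bigl(f_2\cos(Nx_1)e_2\bigr).$$
For large $N$,
$$\|a_0\|_{p_1,0}+\|u_0\|_{r,-1}\le C\tau,\qquad\|a_0u_0\|_d\le C\tau^2,$$
with $C$ independent of $f_1$ and $f_2$. So \eqref{H} holds if $\tau$ is small.

As $N\to\infty$, $(\rho_0,m_0)$ converges in $\cS'$ to $(1,\frac12\cP(f_1f_2e_2))$. The solution with these limit data has $\rho\equiv1$, hence $u=m$. By Lemma \ref{weak}, it satisfies \eqref{H}. Letting $t\to0$, we obtain
$$\|\cP(f_1f_2e_2)\|_{p_2,-1}\le2\Lambda .$$
Every $f\in L^d$ is a product $f_1f_2$ with $\|f_1\|_{p_1}\|f_2\|_r=\|f\|_d$. By density and homogeneity, it follows that
$$\|\cP(fe_2)\|_{p_2,-1}\le2\Lambda\tau^{-2}\|f\|_d\qquad\hbox{for all }f\in L^d .$$
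This is false. Let $\phi\ne0$ be a real Schwartz function with spectrum close to $\pm e_1$, and let
$$f=\sum_{i=1}^L4^i\phi\bigl(4^i(x-y_i)\bigr),$$
with points $y_i$ far apart. Then $\|f\|_d\le CL^{1/d}$, whereas $\|\cP(fe_2)\|_{p_2,-1}\ge cL$.

All four cases lead to a contradiction, which proves Theorem \ref{th3}. \qed

\begin{thebibliography}{99}\small
\bibitem{AP} H. Abidi and M. Paicu, Existence globale pour un fluide inhomog\`ene, \emph{Ann. Inst. Fourier} 57 (2007), 883--917.
\bibitem{Alazard} T. Alazard, Low Mach number limit of the full Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 180 (2006), 1--73.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BP} J. Bourgain and N. Pavlovi\'c, Ill-posedness of the Navier--Stokes equations in a critical space in 3D, \emph{J. Funct. Anal.} 255 (2008), 2233--2247.
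\bibitem{BGZ} D. Bresch, V. Giovangigli and E. Zatorska, Two-velocity hydrodynamics in fluid mechanics: Part I. Well posedness for zero Mach number systems, arXiv:1411.5482.
\bibitem{Burtea} C. Burtea, Optimal well-posedness for the inhomogeneous incompressible Navier--Stokes system with general viscosity, arXiv:1608.02378.
\bibitem{Cannone} M. Cannone, A generalization of a theorem by Kato on Navier--Stokes equations, \emph{Rev. Mat. Iberoam.} 13 (1997), 515--541.
\bibitem{CHN} K. Chen, R. Hu and Q.-H. Nguyen, Well-posedness for local and nonlocal quasilinear evolution equations in fluids and geometry, arXiv:2407.05313.
\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, On the ill-posedness of the compressible Navier--Stokes equations in the critical Besov spaces, arXiv:1109.6092.
\bibitem{CRW} R. Coifman, R. Rochberg and G. Weiss, Factorization theorems for Hardy spaces in several variables, \emph{Ann. of Math.} 103 (1976), 611--635.
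\bibitem{DL} R. Danchin and X. Liao, On the well-posedness of the full low-Mach number limit system in general critical Besov spaces, \emph{Commun. Contemp. Math.} 14 (2012), no.~3; arXiv:1202.0016.
\bibitem{Embid} P. Embid, Well-posedness of the nonlinear equations for zero Mach number combustion, \emph{Comm. Partial Differential Equations} 12 (1987), 1227--1283.
\bibitem{FL} F. Fanelli and X. Liao, The well-posedness issue for an inviscid zero-Mach number system in general Besov spaces, arXiv:1403.0960.
\bibitem{IO} T. Iwabuchi and T. Ogawa, Ill-posedness for the compressible Navier--Stokes equations under barotropic condition in limiting Besov spaces, \emph{J. Math. Soc. Japan} 74 (2022), 353--394.
\bibitem{IS} T. Iwaniec and C. Sbordone, Riesz transforms and elliptic PDEs with VMO coefficients, \emph{J. Anal. Math.} 74 (1998), 183--212.
\bibitem{Kato} T. Kato, Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions, \emph{Math. Z.} 187 (1984), 471--480.
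\bibitem{Liao} X. Liao, A global existence result for a zero Mach number system, arXiv:1403.3154.
\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~1}, Oxford University Press, 1996.
\bibitem{Wan} R. Wan, Ill-posedness for the 3D inhomogeneous Navier--Stokes equations in the critical Besov space near $L^6$ framework, arXiv:1609.04551.
\bibitem{Xu} H. Xu, Maximal $L^1$ regularity for solutions to inhomogeneous incompressible Navier--Stokes equations, arXiv:2103.11513.
\bibitem{Zhang} J. Zhang, Well-posedness for 2D combustion model in bounded domains and Serrin-type blowup criterion, arXiv:2301.02976.
\end{thebibliography}

\end{document}
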